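\documentclass[]{article}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage{latexsym}

\newtheorem{thm}{Theorem}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\prf}{\noindent{\it Proof.} }
\newcommand{\cbdo}{\hfill$\Box$}
\newcommand{\ind}{\mathbf 1}

\begin{document}

\title{The Bollob\'as--Eldridge size--degree packing problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $g(n,\Delta)$ be the least $m$ for which some two $n$-vertex graphs,
each with at most $m$ edges and maximum degree at most $\Delta$, have a
common edge under every relabelling.  In 1978 Bollob\'as and Eldridge
conjectured a lower bound for this function, which was later disproved by
Bollob\'as, Kostochka and Nakprasit.  We find its true growth.  If
$\varepsilon\to0$ and $\varepsilon\geq n^{-1/3}$, then
\[
 \frac{g(n,\varepsilon n)}{n}
 =\min\Bigl\{2^{\frac14\log_2^2(1/\varepsilon)},\
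 \frac{\log n}{\varepsilon}\Bigr\}^{1+o(1)}.
\]
For $n^{1/2+\gamma}\leq\Delta\leq n^{1-\gamma}$ we determine $g(n,\Delta)$
up to a constant factor, and asymptotically when
$\Delta=o(n^{2/3}\log n)$.  This follows from a packing theorem for two
graphs with different sizes and maximum degrees, whose three conditions
are all sharp, one of them up to a constant factor.

As an application we find the order of magnitude in \.Zak's near-packing
problem for every monotone family of graphs.  It is $n^{4/3}$ if the
family contains all bipartite graphs, and $n$ otherwise.  For $r\geq2$,
the least size of a graph which shares a $K_{r+1}$ with each of its
relabellings is $(3\cdot2^{-5/3}r^{2/3}+o(1))n^{4/3}$.
\end{abstract}

\section{Introduction}

We consider finite simple graphs, and write $\log$ for the natural and
$\lg$ for the binary logarithm.  Two $n$-vertex graphs $G_1,G_2$
\emph{pack} if some bijection $\sigma:V(G_1)\to V(G_2)$ sends every edge
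to a non-edge.  Put
\begin{multline*}
 g(n,\Delta):=\min\bigl\{m:\text{some $n$-vertex graphs $G_1,G_2$ with}\\
 e(G_i)\leq m\text{ and }\Delta(G_i)\leq\Delta\text{ do not pack}\bigr\}.
\end{multline*}

The classical packing theorems restrict either the sizes or the maximum
degrees.  A graph with at most $n-2$ edges packs with
itself~\cite{BE,BS,SS}, and two graphs pack if
$2\Delta(G_1)\Delta(G_2)<n$~\cite{SS}.  The function $g$ describes what
lies between these two statements.  Bollob\'as and Eldridge~\cite{BE}
conjectured that $g(n,n-k)>ckn$ for an absolute constant $c>0$.
Bollob\'as, Kostochka and Nakprasit~\cite{BKN} refuted this with
non-packing pairs of linear size and maximum degree $\varepsilon n$.  In
the other direction, a theorem of Lu and Sz\'ekely~\cite{LS} gives
$g(n,\Delta)=\Omega(n^2/\Delta)$.  For small fixed $\varepsilon$ and large
$n$ these results yield
\[
 \Omega(1/\varepsilon)\leq\frac{g(n,\varepsilon n)}n
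 \leq(1/\varepsilon)^{O(1/\varepsilon)}.
\]
Other conditions combining sparseness with a degree bound appear
in~\cite{BKN2,GKMY2,Haj,zak2}.  One such condition, that graphs with at
most $3n$ edges and maximum degree at most $\varepsilon_0n$ pack,
underlies the solutions of Erd\H{o}s's five-edge and four-edge
intersection problems by Fang and Hou~\cite{FH} and by
\.Zak~\cite{zak4}.

Our main result shows that the correct dependence is quasi-polynomial,
identifies the constant in the exponent, and allows $\varepsilon$ to
depend on $n$.

\begin{thm}\label{main}
For every $\eta>0$ there is $\varepsilon_0>0$ such that, whenever
$n^{-1/3}\leq\varepsilon\leq\varepsilon_0$,
\[
 M^{1-\eta}\leq\frac{g(n,\varepsilon n)}{n}\leq M^{1+\eta},
 \qquad\text{where}\quad
 M=\min\Bigl\{2^{\frac14\lg^2(1/\varepsilon)},\
 \frac{\log n}{\varepsilon}\Bigr\}.
\]
\end{thm}

Thus, for large $d$, two sufficiently large graphs of average degree at
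most $d$ pack as soon as their maximum degrees are at most
$2^{-(2+o(1))\sqrt{\lg d}}\,n$, and the coefficient $2$ cannot be lowered.
The bound of~\cite{LS} requires maximum degree $O(n/d)$.

When $\Delta$ is polynomially smaller than $n$ we can be more precise.

\begin{thm}\label{poly}
Fix $\gamma>0$.
\begin{enumerate}
\item If $\Delta\geq n^{1/2+\gamma}$ and $\Delta=o(n^{2/3}\log n)$, then
\[
 g(n,\Delta)=\bigl(\tfrac12+o(1)\bigr)\max\{n^2/\Delta,\ n^{4/3}\}.
\]
\item If $n^{2/3}\leq\Delta\leq n^{1-\gamma}$, then
\[
 g(n,\Delta)=\Theta\bigl(\min\{n^{4/3},\ n^2\log n/\Delta\}\bigr).
\]
\end{enumerate}
\end{thm}

This is the diagonal case of the following theorem.

\begin{thm}\label{two}
For every $0<\gamma<1$ there is $c>0$ such that the following holds for
large $n$.  Let $1\leq d_i\leq\Delta_i\leq n^{1-\gamma}$ for $i=1,2$, let
$d_1d_2\leq n^{1-\gamma}$, and put $k_i=\min\{\Delta_i,\sqrt{nd_i}\}$.  If
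\[
 k_1d_2\leq(1-\gamma)n,\qquad k_2d_1\leq(1-\gamma)n,\qquad
 \min\{\Delta_1d_2,\Delta_2d_1\}\leq cn\log n,
\]
then any $n$-vertex graphs $G_1,G_2$, where $G_i$ has average degree at
most $d_i$ and maximum degree at most $\Delta_i$, pack.  Some such pair
does not pack if one of the first two left-hand sides is at least
$(1+\gamma)n$, or if the third is at least $200n\log n$.
\end{thm}

Kim and Liu~\cite{KL} recently proved the Bollob\'as--Eldridge--Catlin
conjecture asymptotically: graphs of large maximum degrees pack if
$\Delta_1\Delta_2\leq(1-\gamma)n$.  Kang, Kim and Zhang~\cite{KKZ}
sharpened this, and gained a logarithmic factor when one graph has bounded
fractional chromatic number.  Within its range, Theorem~\ref{two} keeps
the constant $1$ and replaces one maximum degree in each product by an
average degree.  For example, it applies to graphs with
$\Delta_1\Delta_2=n^{2-2\gamma}$.

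Finally we turn to near-packings.  Call a family $\mathcal F$ of graphs
\emph{monotone} if it is closed under isomorphism, taking subgraphs and
adding isolated vertices, and contains some but not all graphs.  Following
\.Zak~\cite{zak1}, let $\mu(n,\mathcal F)$ be the largest $m$ such that
every $n$-vertex graph $G$ with at most $m$ edges has a relabelling whose
common edges with $G$ form a member of $\mathcal F$.  No degree bound is
imposed here.  The papers~\cite{zak4} and~\cite{FH} determine $\mu$, for
large $n$, for the graphs with at most three and at most four edges.
Bounded degree and bounded connectivity are treated in~\cite{zak1};
see~\cite{KZ} for near-packings of two different graphs.  We obtain the
order of magnitude for all monotone families.

\begin{thm}\label{near}
Let $\mathcal F$ be a monotone family.  Then
$\mu(n,\mathcal F)=\Theta(n^{4/3})$ if $\mathcal F$ contains all bipartite
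graphs, and $\mu(n,\mathcal F)=\Theta(n)$ otherwise.  If $r\geq2$ and
$\mathcal F$ is the family of $K_{r+1}$-free graphs, then
\[
 \mu(n,\mathcal F)=\bigl(3\cdot2^{-5/3}r^{2/3}+o(1)\bigr)n^{4/3}.
\]
\end{thm}

We do not determine the constant in the range where $g$ has order
$n^2\log n/\Delta$, and for $\Delta=n^{1-o(1)}$ we determine only the
asymptotics of $\log(g/n)$.

The packing proofs follow the core--buffer scheme of~\cite{FH,zak4}.  A
core of high-degree vertices in each graph is placed on a buffer of
low-degree vertices of the other, and list packing completes the
bijection.  In those papers a few common edges between core and buffer are
unavoidable.  Here a random placement may create unboundedly many, and all
of them must be avoided.  For Theorem~\ref{main} we show that this task is
governed by a problem on two-coloured matrices, which we solve by a
minimax argument with entropy.

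Several tools are borrowed.  The random matrix in
Proposition~\ref{large} is a bipartite form of Erd\H{o}s's solution of
Sch\"utte's problem~\cite{Er}.  Lemma~\ref{plant} is an instance of the
planting trick~\cite{AC,MNSZ}.  Proposition~\ref{small} uses weights which
compensate for survival probabilities, together with a codegree estimate,
as do~\cite{GZ,KKZ}.  It also treats endangered vertices first, as in the
proof of the blow-up lemma~\cite{KSS}.

\section{Packing tools}

From now on $G_1,G_2$ have disjoint $n$-element vertex sets $V_1,V_2$, and
$d_i\geq1$ is an upper bound on the average degree of $G_i$.  The symbols
$N(v)$ and $\deg(v)$ refer to the graph containing $v$.  A
\emph{$p$-random} subset contains each element independently with
probability $p$.  A graph is \emph{$k$-degenerate} if its vertices can be
ordered so that each has at most $k$ earlier neighbours.  A graph with $m$
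edges is $\sqrt{2m}$-degenerate.

We need two standard inequalities; see~\cite{McD}.

\begin{lem}\label{conc}
Let $s>0$.
\begin{enumerate}
\item Let $Z$ be a sum of successively exposed random variables with
values in $[0,b]$.  If the sum of their expectations, each conditioned on
the past, is always at most $m$, then
\[
 \mathbb P(Z\geq m+s)\leq\exp\Bigl(-\frac{s^2}{2b(m+s)}\Bigr),
 \qquad
 \mathbb P(Z\geq s)\leq\Bigl(\frac{em}{s}\Bigr)^{s/b}.
\]
\item Let $X$ be a $p$-random subset of a finite set.  If adding an
element $x$ always changes the function $f$ by at most $b_x\leq b$, then
\[
 \mathbb P\bigl(|f(X)-\mathbb Ef(X)|\geq s\bigr)
 \leq2\exp\Bigl(-\frac{s^2}{2p\sum_xb_x^2+bs}\Bigr).
\]
\end{enumerate}
\end{lem}

The next lemma is the packing theorem of Lu and Sz\'ekely~\cite{LS} with
forbidden pairs in the sense of~\cite{GKMY}.  For graphs with at most $3N$
edges it gives~\cite[Lemma~2.3]{FH}.

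\begin{lem}\label{list}
Let $F_1,F_2$ be graphs of order $N\geq2$, and let $Y$ be a bipartite
graph between their vertex sets.  If
\[
 \Delta(F_1)e(F_2)\leq\frac{N^2}{100},\qquad
 \Delta(F_2)e(F_1)\leq\frac{N^2}{100},\qquad
 \Delta(Y)\leq\frac N{100},
\]
then there is a packing $\sigma$ with $x\sigma(x)\notin E(Y)$ for all $x$.
\end{lem}

\prf
Take $\sigma$ uniformly at random.  The bad events are $\{\sigma(x)=y\}$
for $xy\in E(Y)$, and $\{\sigma(x)=y,\ \sigma(x')=y'\}$ for
$xx'\in E(F_1)$ and $yy'\in E(F_2)$.  By~\cite[Theorem~1]{LS}, joining two
such events when their assignments contradict each other gives a negative
dependency graph.  Joined events involve a common vertex.  The events
involving a given vertex have total probability at most $1/100+4/100$, so
the neighbours of any event have total probability at most $1/5$.  The
lopsided local lemma applies, with each event weighted by twice its
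probability. \cbdo

\medskip
Consider \emph{cores} $C_i\subseteq V_i$ and maps $\phi:C_1\to V_2$ and
$\psi:C_2\to V_1$, whose images are the \emph{buffers}.  A pair
$(x,y)\in C_1\times C_2$ is a \emph{crossing} if
\[
 y\in N(\phi(x))\qquad\text{and}\qquad x\in N(\psi(y)).
\]
The \emph{load} of $u\in V_1$ is the sum of $\deg(y)$ over all $y\in C_2$
with $\psi(y)\in N(u)$.  Loads in $V_2$ are defined in the same way from
$\phi$.  Here is the form of the completion principle of~\cite{FH,zak4}
that we use.

\begin{lem}\label{completion}
Let $K\geq1$ and $n\geq4$.  Suppose that $|C_i|\leq n/4$ and that $C_i$
contains all vertices of $G_i$ of degree greater than
$n/(1000Kd_{3-i})$.  Let $\phi:C_1\to V_2\setminus C_2$ and
$\psi:C_2\to V_1\setminus C_1$ be injections such that
\begin{enumerate}
\item both maps send edges to non-edges, and there is no crossing;
\item the buffer vertices in $V_i$ have degree at most $Kd_i$;
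\item every vertex outside the cores has load at most $n/1000$.
\end{enumerate}
Then $G_1,G_2$ have a packing $\sigma$.  If $S_i\subseteq V_i$ are sets of
at most $n/1000$ vertices which miss the buffers, we may also require
$\sigma(S_1)\cap S_2=\emptyset$.
\end{lem}

\prf
Prescribe $x\mapsto\phi(x)$ for $x\in C_1$ and $\psi(y)\mapsto y$ for
$y\in C_2$.  By the first condition this creates no common edge.  Let
$F_1,F_2$ be induced by the remaining vertices; their order is
$N\geq n/2$.  Forbid $u\mapsto v$ if $(u,v)$ lies in $S_1\times S_2$, in
some $N(x)\times N(\phi(x))$, or in some $N(\psi(y))\times N(y)$.  Each
$u$ is in at most
\[
 \frac n{1000}+\frac{n}{1000Kd_2}\cdot Kd_2+\frac n{1000}\leq\frac N{100}
\]
forbidden pairs, and so is each $v$.  Also
$\Delta(F_i)e(F_{3-i})\leq n^2/2000\leq N^2/100$.  The packing supplied by
Lemma~\ref{list} completes $\sigma$. \cbdo

\section{The core and the buffer}

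We first treat maximum degrees close to $n$.  The following lemma says
that a sparse random set which avoids the neighbourhoods of some random
vertices does not reveal these vertices.

\begin{lem}\label{plant}
Let $n$ be large, and let $U$ be a set of at least $n/2$ vertices of
degree at most $2d$ in an $n$-vertex graph $G$.  Let $q\leq1/2$,
$qd\leq(\log n)/100$ and $k\leq n^{1/100}$.  Choose $a_1,\ldots,a_k\in U$
independently and uniformly.  Suppose that, given these vertices, $W$ is a
$q$-random subset of $V(G)\setminus\bigcup_iN(a_i)$.  Let $R$ be a fixed
function assigning to each vertex set a set of at most $\sqrt n$ vertices.
Then, with probability at least $1-n^{-2}$, at most four indices $i$
satisfy $a_i\in R(W)$.
\end{lem}

\prf
Fix five indices and condition on the other vertices $a_i$.  Let $P$ be
the law of a $q$-random subset of the vertices adjacent to none of those
other vertices.  Whatever the values of our five vertices, the conditional
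probability that $W=W_0$ is at most
$(1-q)^{-10d}P(W_0)\leq n^{1/5}P(W_0)$.  Hence all five lie in $R(W)$ with
probability at most
\[
 \sum_{W_0}n^{1/5}P(W_0)\Bigl(\frac{|R(W_0)|}{|U|}\Bigr)^5
 \leq32n^{-2.3}.
\]
There are at most $n^{0.05}$ choices of the five indices. \cbdo

\medskip
The idea of the next proof is to avoid crossings first with maps taking
only $r$ values, and then to use Lemma~\ref{plant} twice to make the maps
injective.  The cores are chosen last.

\begin{pro}\label{large}
Fix $A>0$ and let $n$ be large.  Let $0<\varepsilon\leq10^{-4}$ and
$1\leq d\leq(\log n)^A$, let $t\geq1$ and $3\leq r\leq(\log n)^A$ be
integers, and put $q=20t2^t/r$.  Suppose that
\begin{equation}\label{conditions}
 20rd(2r\varepsilon)^t\leq1,\qquad
 q\leq\frac1{2\log r},\qquad
 qd\leq\frac{\log n}{100}.
\end{equation}
Then any two $n$-vertex graphs of average degree at most $d$ and maximum
degree at most $\varepsilon n$ pack.
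\end{pro}

\prf
Put $h=r/2^{t+1}=10t/q$, so that $h\geq20t\log r\geq20$.  Colour the
entries of an $r\times r$ matrix red or blue at random.  By Chernoff's
inequality, the probability that fewer than $h$ rows are red in $t$ given
columns is at most $e^{-h/4}\leq r^{-5t}$.  We may therefore fix a
colouring in which, for any at most $t$ columns, at least $h$ rows are red
in all of them, and, for any at most $t$ rows, at least $h$ columns are
blue in all of them.

Let $U_i$ be the set of vertices of $G_i$ of degree at most $2d$; then
$|U_i|\geq n/2$.  Choose $a_1,\ldots,a_r\in U_2$ and
$b_1,\ldots,b_r\in U_1$ independently and uniformly.  For $x\in V_1$ and
$y\in V_2$ define a set of columns and a set of rows by
\[
 \tau(x)=\{j:b_j\in N(x)\},\qquad \tau(y)=\{i:a_i\in N(y)\}.
\]
In each graph the expected number of vertices $v$ with $|\tau(v)|>t$ is at
most
\[
 \sum_v\Bigl(\frac{2r\deg(v)}n\Bigr)^{t+1}
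 \leq2rd(2r\varepsilon)^t\leq\frac1{10}.
\]
So with probability at least $3/4$ all sets $\tau(v)$ have size at most
$t$ and the $a_i$ are distinct.  Call this event $\mathcal A$.

Let $I(x)$ be the set of rows which are red in all columns of $\tau(x)$.
Independently for each $y$, let $J(y)$ be a uniformly random set of five
columns which are blue in all rows of $\tau(y)$; if $|\tau(y)|>t$, take the
first five columns.  Note that $I(x)$ depends only on the vertices $b_j$,
whereas $J(y)$ is independent of them.

\medskip\noindent{\it Candidates for $\phi$.}
For $x\in V_1$ put
\[
 Y_x=\{y\in V_2:J(y)\cap\tau(x)\neq\emptyset\}
\]
if $\mathcal A$ holds, and $Y_x=\emptyset$ otherwise.  Given all $a_i$ and
$b_j$, the vertices of $V_2$ belong to $Y_x$ independently, each with
probability at most $5t/h\leq q$.  Moreover, $Y_x$ misses $N(a_i)$ for
every $i\in I(x)$.  Indeed, if $y\in N(a_i)$, then row $i$ is blue on
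$J(y)$ and red on $\tau(x)$.  Using extra coins, enlarge $Y_x$ to a set
$W_x$ which, given all $a_i$ and $b_j$, is a $q$-random subset of
$V_2\setminus\bigcup_{i\in I(x)}N(a_i)$.

Call a set of $\lceil h/2\rceil$ vertices of $U_2$ \emph{thin} if no
vertex is adjacent to more than $t$ of them.  For each $W\subseteq V_2$
fix in advance a maximal family of disjoint thin sets having no neighbour
in $W$, and let $P(W)$ be its union.  Put $R(W)=P(W)$ if
$|P(W)|\leq\sqrt n$, and $R(W)=\emptyset$ otherwise.  Condition on the
vertices $b_j$ and apply Lemma~\ref{plant} to $(a_i)_{i\in I(x)}$ and
$W_x$.  With probability at least $1-1/n$, for every $x$ at most four of
these vertices lie in $R(W_x)$.  If $\mathcal A$ also holds, the remaining
ones, of which there are at least $h-4$, contain a thin set with no
neighbour in $W_x$.  By maximality this is impossible when
$R(W_x)=P(W_x)$.  Hence the sets $P_x=P(W_x)$ satisfy
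\begin{equation}\label{Px}
 |P_x|>\sqrt n,\qquad |N(y)\cap P_x|\leq\frac{2t}h|P_x|
 \qquad(x\in V_1,\ y\in V_2).
\end{equation}
When $\mathcal A$ and \eqref{Px} hold, choose for every $x\in V_1$ five
\emph{samples} from $P_x$, all independently and uniformly.

\medskip\noindent{\it Candidates for $\psi$.}
For $y\in V_2$ let $X_y$ be the set of those $x\in V_1$ which have a
sample in $N(y)$; it is empty if no samples were chosen.  Given everything
before the sampling, the vertices of $V_1$ belong to $X_y$ independently,
each with probability at most $10t/h=q$.  If $j\in J(y)$ and
$x\in N(b_j)$, then $x\notin X_y$, because on $\mathcal A$ we have
$y\in Y_x\subseteq W_x$.  So we may enlarge $X_y$ to a set $W_y$ which is
conditionally a $q$-random subset of
$V_1\setminus\bigcup_{j\in J(y)}N(b_j)$.  Put
\[
 Q_y=\{b\in U_1:N(b)\cap W_y=\emptyset\}.
\]
This set is a fixed function of $W_y$ and contains $b_j$ for all five
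$j\in J(y)$.  Condition on $J(y)$ and apply Lemma~\ref{plant}, with
$R(W_y)=Q_y$ if $|Q_y|\leq\sqrt n$ and $R(W_y)=\emptyset$ otherwise.  With
probability at least $1-1/n$,
\begin{equation}\label{Qy}
 |Q_y|>\sqrt n\qquad(y\in V_2).
\end{equation}
If each $\phi(x)$ is a sample of $x$ and each $\psi(y)$ lies in $Q_y$,
then there is no crossing.

\medskip\noindent{\it Two properties of the samples.}
Given $\mathcal A$ and \eqref{Px}, the following hold with probability
$1-o(1)$.
\begin{enumerate}
\item[(a)] For every $S\subseteq V_1$ with $|S|\leq n^{1/100}$ one can
select a sample of each $x\in S$ so that the selected vertices are
distinct and pairwise nonadjacent.
\item[(b)] For $v\in V_2$ let $\lambda(v)$ be the sum over $x\in V_1$ of
$\deg(x)$ times the number of samples of $x$ in $N(v)$.  Then
$\lambda(v)\leq n/1000$ for all $v\in U_2$.
\end{enumerate}
For (a), fix a nonempty $S$, put $m=5|S|$, and join two of its $m$ samples
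if they are equal or adjacent.  If no sample is isolated, this auxiliary
graph has a rooted spanning forest with $j\geq m/2$ edges.  There are at
most $\binom mjm^j$ such forests, and each is present with probability at
most $((2d+1)/\sqrt n)^j$.  The total is at most
\[
 2^m\Bigl(\frac{m(2d+1)}{\sqrt n}\Bigr)^{m/2}\leq n^{-1.2|S|}.
\]
By the union bound, with probability $1-o(1)$ every such $S$ has an
isolated sample.  Select it, delete its owner from $S$, and repeat.

For (b), if $v\in U_2$, then $\mathbb E\lambda(v)\leq10d^2\sqrt n$, and
each sample contributes at most $\varepsilon n\leq10^{-4}n$.  By
Lemma~\ref{conc}, the probability that $\lambda(v)>n/1000$ is at most
$(10^4ed^2/\sqrt n)^{10}\leq n^{-2}$.

\medskip\noindent{\it The cores.}
Fix an outcome satisfying $\mathcal A$, \eqref{Px}, \eqref{Qy}, (a) and
(b).  Let $C_2$ consist of the vertices $v\in V_2$ with
$\deg(v)>n/(2000d)$ or $\lambda(v)>n/1000$.  Since
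$\sum_v\lambda(v)\leq10d^2n$, we have $|C_2|=O(d^2)$, and
$C_2\cap U_2=\emptyset$ by (b).  By \eqref{Qy} we can greedily choose
$\psi(y)\in Q_y$, for $y\in C_2$, at pairwise distance at least three in
$G_1[U_1]$; each choice excludes $O(d^2)$ vertices.

Now let $C_1$ consist of the vertices of $V_1$ of degree greater than
$n/(2000d)$ or load greater than $n/1000$.  The loads in $V_1$ sum to at
most $2d^2n$, so $|C_1|=O(d^2)$.  A vertex of $U_1$ has at most one
neighbour in $\psi(C_2)$, and hence load at most $\varepsilon n$.  Thus
$C_1\cap U_1=\emptyset$.  Define $\phi$ on $C_1$ by (a).  The load of
$v\in V_2$ is at most $\lambda(v)$, so Lemma~\ref{completion} applies with
$K=2$. \cbdo

\medskip
For smaller maximum degrees the cores may be dense, and the buffers can no
longer be independent sets.  We take them from the following reservoir.

\begin{lem}\label{reservoir}
Let $0<\gamma<1$ and $\delta=\gamma/100$.  Let $G$ be an $n$-vertex graph
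of average degree at most $d$, let $C,S$ be sets of at most $\delta n$
vertices each, and let $k\geq0$ satisfy $2k\,e(G-C)\leq(1-\gamma)n^2$.
Then there is a set $U\subseteq V(G)\setminus(C\cup S)$ of vertices of
degree at most $d/\delta$ such that
\[
 |U|\geq\delta n,\qquad k\Delta(G[U])\leq(1-10\delta)|U|.
\]
\end{lem}

\prf
Start with all vertices outside $C\cup S$ of degree at most $d/\delta$.
There are at least $(1-3\delta)n$ of them.  As long as the second
inequality fails for the current set $U$, delete a vertex of maximum
degree in $G[U]$.  If the size ever fell below $\delta n$, counting the
deleted edges would give
\[
 2k\,e(G-C)\geq(1-10\delta)\bigl((1-3\delta)^2-\delta^2\bigr)n^2
 >(1-\gamma)n^2,
\]
a contradiction. \cbdo

\begin{pro}\label{small}
Fix $0<\gamma<1$, put $\delta=\gamma/100$ and $c=\delta^4/2$, and let $n$
be large.  Let $\Delta(G_i)\leq\Delta_i$, where
\[
 1\leq d_i\leq\Delta_i\leq n^{1-\gamma},\qquad
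 d_1d_2\leq n^{1-\gamma},\qquad \Delta_2d_1\leq cn\log n.
\]
Suppose that sets $C_i\subseteq V_i$ and numbers $k_i\geq0$ satisfy
\begin{enumerate}
\item $|C_i|\leq n^{1-2\delta}$, and $C_i$ contains all vertices of $G_i$
of degree greater than $n^{1-2\delta}/d_{3-i}$;
\item $G_i[C_i]$ is $k_i$-degenerate, and
$2k_i\,e(G_{3-i}-C_{3-i})\leq(1-\gamma)n^2$;
\item $\Delta(G_2[C_2])\leq k_2$ or $|C_2|d_1\leq n^{1+3\delta}$.
\end{enumerate}
Then, for any $S_i\subseteq V_i$ with $|S_i|\leq cn$, there is a packing
$\sigma$ of $G_1,G_2$ with $\sigma(S_1)\cap S_2=\emptyset$.
\end{pro}

\prf
Implicit constants depend only on $\gamma$.  Let $U_i$ be given by
Lemma~\ref{reservoir} for $G_i,C_i,S_i$ and $k_{3-i}$.  We construct
$\phi:C_1\to U_2$ and then $\psi:C_2\to U_1$.

\medskip\noindent{\it The first core.}
Go through $C_1$ in a degeneracy order.  Choose $\phi(x)$ uniformly among
the unused vertices of $U_2$ which are not adjacent to the image of an
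earlier neighbour of $x$.  There are at least
$10\delta|U_2|-|C_1|\geq\delta^2n$ choices.  The load of
$v\in V_2\setminus C_2$ is a sum of terms bounded by $n^{1-\gamma}$, whose
conditional expectations add up to at most
$nd_1\deg(v)/(\delta^2n)=o(n)$.  By Lemma~\ref{conc}, with probability
$1-o(1)$ all these loads are at most $n/1000$.

Put $p=\Delta_2/(\delta^2n)$, so that $p=O(n^{-100\delta})$ and
$pd_1\leq\frac12\delta^2\log n$.  For $y\in C_2$, the conditional
probability that $\phi(x)\in N(y)$ is at most $p$.  We build a set
$X_y\subseteq C_1$ along with $\phi$.  Put $x$ into $X_y$ if
$\phi(x)\in N(y)$.  Otherwise put it there according to a fresh coin,
biased so that the total conditional probability of $x\in X_y$ is exactly
$p$.  Each $X_y$ is then a $p$-random subset of $C_1$.  For $u\in U_1$ let
$a(u)=|N(u)\cap C_1|\leq d_1/\delta$ and
\[
 w_y(u)=(1-p)^{-a(u)}\ind_{\{N(u)\cap X_y=\emptyset\}}.
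\]
Then $\mathbb Ew_y(u)=1$ and
$(1-p)^{-a(u)}\leq e^{2pd_1/\delta}\leq n^\delta$.  We write $w_y(T)$ for
the total weight of $T\cap U_1$.  If $w_y(\psi(y))>0$ for all $y$, there
is no crossing.

Let $\operatorname{cod}(y,y')=|N(y)\cap N(y')\cap U_2|$.  Call
$y,y'\in C_2$ \emph{close} if $y=y'$ or
$\operatorname{cod}(y,y')>n^{1-20\delta}/d_1$.  Since
$\sum_{y'}\operatorname{cod}(y,y')\leq\Delta_2d_2/\delta$, each $y$ is
close to at most $d_2n^{21\delta}$ vertices.  We claim that, with
probability $1-o(1)$,
\begin{equation}\label{weights}
 \bigl|w_y(U_1)-|U_1|\bigr|\leq n^{1-20\delta},\qquad
 \sum_{u\in U_1}w_y(u)w_{y'}(u)\leq|U_1|+O(n^{1-20\delta})
\end{equation}
for all $y$ and for all pairs $y,y'$ which are not close.

For such a pair, the conditional probability that $x\in X_y\cap X_{y'}$ is
at most
\[
 \rho=\frac{\operatorname{cod}(y,y')}{\delta^2n}+3p^2
 =O(n^{-20\delta}/d_1).
\]
By thinning at each step, $X_y\cup X_{y'}$ contains a $p'$-random subset
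$X'$ of $C_1$, where $p'=\max\{0,2p-\rho\}$.  The second sum in
\eqref{weights} is at most
\[
 f(X')=\sum_{u\in U_1}(1-p)^{-2a(u)}\ind_{\{N(u)\cap X'=\emptyset\}},
\]
and
$\mathbb Ef(X')\leq|U_1|(1+2\rho)^{d_1/\delta}=|U_1|+O(n^{1-20\delta})$.
Adding $x$ changes $f$ by at most
$b_x=n^{2\delta}\deg(x)\leq n^{1-98\delta}$, and
\[
 p'\sum_xb_x^2\leq2pn^{4\delta}\Delta_1nd_1\leq n^{2-96\delta}\log n.
\]
By Lemma~\ref{conc}, a deviation of $n^{1-20\delta}$ has probability at
most $\exp(-n^\delta)$.  The same estimate applies to $w_y(U_1)$ as a
function of $X_y$.  This proves the claim.  Fix an outcome satisfying
\eqref{weights} and the bound on the loads.

\medskip\noindent{\it Few weights correlate with a given function.}
Put $z_y=w_y-1\in\mathbb R^{U_1}$.  By \eqref{weights},
$\langle z_y,z_{y'}\rangle\leq n^{1-19\delta}$ unless $y,y'$ are close,
and always $\langle z_y,z_{y'}\rangle\leq n^{1+2\delta}$.  Let
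$\chi:U_1\to[0,n^{2\delta}]$ be arbitrary, and let $T$ be the set of all
$y\in C_2$ with $\langle z_y,\chi\rangle>\delta n$.  The Cauchy--Schwarz
inequality gives
\[
 (\delta n|T|)^2\leq\|\chi\|^2\Bigl\|\sum_{y\in T}z_y\Bigr\|^2
 \leq n^{1+4\delta}
 \bigl(|T|^2n^{1-19\delta}+|T|d_2n^{1+23\delta}\bigr),
\]
and therefore
\begin{equation}\label{few}
 |T|\leq d_2n^{30\delta}.
\end{equation}

\medskip\noindent{\it The second core.}
Put $D=\Delta(G_1[U_1])\leq d_1/\delta$.  A vertex of $U_1$ is \emph{free}
for $y$ if it is unused and is not adjacent to the image of an already
placed neighbour of $y$.  At each step we select an unplaced $y\in C_2$ by
the rule below.  If its free vertices have $w_y$-weight less than
$\delta^2n$, we stop and fail.  Otherwise we draw $\psi(y)$ from the
distribution $\pi$ proportional to $w_y$ on the free vertices.  Thus
$\pi(u)\leq n^{\delta-1}/\delta^2$ for all $u$.

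Say that this step \emph{hits} another unplaced vertex $y'\in C_2$ if
\[
 \mathbb E_\pi\,w_{y'}\bigl(N(\psi(y))\bigr)>(1+\delta)D.
\]
There are no hits if $D=0$.  Otherwise put $\chi(u)=n\pi(N(u))/D$ for
$u\in U_1$.  Then $\chi\leq n^{2\delta}$ and $\sum_u\chi(u)\leq n$, and
the expectation above equals
\[
 \frac Dn\langle w_{y'},\chi\rangle
 \leq D+\frac Dn\langle z_{y'},\chi\rangle.
\]
By \eqref{few}, each step hits at most $d_2n^{30\delta}$ vertices.

Let $s=\lceil d_2n^{40\delta}\rceil$.  An unplaced vertex which has been
hit $m$ times has \emph{level} $\lfloor m/s\rfloor$.  Our rule is to
select a vertex of the highest level, and among these the first in a fixed
degeneracy order of $C_2$.  Let $n_j$ be the number of vertices which ever
reach level $j$.  To pass from level $j$ to level $j+1$, a vertex must be
hit in $s$ steps which place vertices of level at least $j$.  There are at
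most $n_j$ such steps, so $sn_{j+1}\leq d_2n^{30\delta}n_j$.
Consequently, in every run of the process,
\[
 n_j\leq|C_2|n^{-10\delta j}.
\]
In particular the levels are bounded, and every vertex is hit $O(s)$
times.

Fix $y\in C_2$.  A later vertex of the order can be placed before $y$ only
if it has positive level.  So at most $k_2+n_1$ neighbours of $y$ are
placed before $y$.  In the first alternative of the third hypothesis this
number is at most $k_2$, and in the second we have $n_1D=o(n)$.  Let $Z_y$
be the sum of $w_y(N(\psi(y')))$ over these neighbours $y'$.  Each term is
at most $n^\delta D\leq n^{1-98\delta}$.  Treating the steps which hit $y$
separately, we see that the conditional expectations add up to at most
\[
 (1+\delta)k_2D+o(n)+O(sn^\delta D)\leq(1-9\delta)|U_1|+o(n),
\]
because $sn^\delta D=O(d_1d_2n^{41\delta})=o(n)$.  By Lemma~\ref{conc},
with probability $1-o(1)$ we have $Z_y\leq(1-8\delta)|U_1|$ for all $y$.
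The used vertices have weight at most $|C_2|n^\delta=o(n)$.  By
\eqref{weights}, the free vertices of an unplaced $y$ then always have
weight at least $7\delta|U_1|\geq\delta^2n$, and the process does not
fail.

Finally, the load of $u\in V_1\setminus C_1$ is a sum of terms bounded by
$n^{1-\gamma}$, whose conditional expectations add up to at most
$nd_2\deg(u)n^{\delta-1}/\delta^2=o(n)$.  With probability $1-o(1)$ all
these loads are at most $n/1000$.  Lemma~\ref{completion}, with
$K=1/\delta$, gives the packing. \cbdo

\section{Pairs which do not pack}

The first construction is a union bound of the kind used for random graphs
in~\cite{BJS}.  Only the positions of two small cores have to be counted.

\begin{lem}\label{random}
Let $n$ be large and $1\leq d_i\leq\Delta_i\leq n$.  If
$\min\{\Delta_1d_2,\Delta_2d_1\}\geq200n\log n$, then there are $n$-vertex
graphs $G_1,G_2$ which do not pack, where $G_i$ has average degree at most
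$d_i$ and maximum degree at most $\Delta_i$.
\end{lem}

\prf
The hypothesis implies $\Delta_i\geq d_i\geq200\log n$.  Fix
$C_i\subseteq V_i$ of size
$s_i=\lfloor nd_i/(2\Delta_i)\rfloor\geq nd_i/(4\Delta_i)\geq2$.  Make
each pair meeting $C_i$ an edge independently with probability
$p_i=\Delta_i/(2n)$.  With probability $1-o(1)$ we have
$\Delta(G_i)\leq\Delta_i$, and then $e(G_i)\leq s_i\Delta_i\leq nd_i/2$.

There are at most $n^{s_1+s_2}$ possibilities for the restrictions of a
bijection $\sigma$ to $C_1$ and of $\sigma^{-1}$ to $C_2$.  Fix them.
This determines the images of at least $s_1s_2/4$ pairs $\{x,z\}$ with
$x\in C_1$ and $\sigma(z)\in C_2$.  Each of these pairs is a common edge
independently with probability $p_1p_2$.  Since
$p_1p_2s_i\geq\Delta_{3-i}d_i/(16n)\geq12\log n$ for both $i$, none of
them is common with probability at most $n^{-3\max\{s_1,s_2\}}$.  The
union bound finishes the proof. \cbdo

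\medskip
The constant $1/4$ comes from the next lemma, which shows that no
colouring of a matrix does substantially better than the random one in
Proposition~\ref{large}.  In a red--blue matrix, call a sequence or set of
columns \emph{blocking} if no row is red in all of them.  Call a sequence
or set of rows \emph{blocking} if no column is blue in all of them.

\begin{lem}\label{matrix}
Fix $\eta>0$, let $N$ be large, and put $\ell=\lg N$ and
$t=\lceil\ell^2\rceil$.  In every red--blue $N\times N$ matrix, a
proportion at least $2^{-(1/4+\eta)\ell^2}$ of the $N^t$ sequences of $t$
columns are blocking, or the same is true for rows.
\end{lem}

\prf
Put $\Phi(p)=-\lg(1-p)$, with $\Phi(1)=\infty$.  We first check that
\begin{equation}\label{roots}
 \sqrt{\Phi(p)}+\sqrt{\Phi(1-p)}\geq2\qquad(0\leq p\leq1).
\end{equation}
The two square roots $u,v$ satisfy $2^{-u^2}+2^{-v^2}=1$.  If $u+v<2$,
then increasing them to $1-s$ and $1+s$ gives some $s\in[0,1]$ with
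\[
 1>2^{-(1-s)^2}+2^{-(1+s)^2}=2^{-s^2}\cosh(2s\log2).
\]
But $x^{-2}\log\cosh x$ decreases for $x>0$, so
$\cosh(2s\log2)\geq(17/8)^{s^2}$.  This contradiction proves
\eqref{roots}.

Let $\delta>0$ be small in terms of $\eta$.  The convex function $\Phi$ is
the supremum of its tangent lines.  By compactness there is a finite set
$\mathcal L$ of tangents, including the tangent at $0$, whose maximum
$\Psi$ satisfies
\[
 \sqrt{\Psi(p)}+\sqrt{\Psi(1-p)}\geq2-\delta\qquad(0\leq p\leq1).
\]
The set $\mathcal L$ depends only on $\delta$.  Put
\[
 K=\Bigl(\frac{1+2\delta}{2-\delta}\Bigr)^2\ell^2.
\]
For distributions $\alpha$ on the rows and $\beta$ on the columns, let
$b(\alpha,\beta)$ be the probability that independent samples from them
meet in a blue entry.  Let $H$ denote entropy in bits.  By the
Cauchy--Schwarz inequality, the numbers
\begin{align*}
 P&=(H(\alpha)+\delta\ell)(\ell-H(\beta)+\delta\ell),\\
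 P'&=(\ell-H(\alpha)+\delta\ell)(H(\beta)+\delta\ell)
\end{align*}
satisfy $\sqrt P+\sqrt{P'}\leq(1+2\delta)\ell=(2-\delta)\sqrt K$.  Hence
every pair $\alpha,\beta$ satisfies
\begin{equation}\label{either}
 K\Psi(b(\alpha,\beta))\geq P\qquad\text{or}\qquad
 K\Psi(1-b(\alpha,\beta))\geq P'.
\end{equation}
It follows that every $\alpha$ satisfies the first inequality with some
$\beta$, or every $\beta$ satisfies the second with some $\alpha$.
Transposing the matrix and exchanging the colours if necessary, assume the
former.

Let $\mathcal M$ be the set of families
$m=(x_\lambda\beta_\lambda)_{\lambda\in\mathcal L}$ of measures on the
columns, with $x_\lambda\geq0$ and $\beta_\lambda$ a distribution, such
that
\begin{equation}\label{budget}
 \sum_{\lambda\in\mathcal L}
 x_\lambda(\ell-H(\beta_\lambda)+\delta\ell)\leq K.
\end{equation}
This set is compact, and it is convex because entropy is concave.  Define
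\[
 F(m,\alpha)=\sum_{\lambda\in\mathcal L}
 x_\lambda\,\lambda\bigl(b(\alpha,\beta_\lambda)\bigr)-H(\alpha).
\]
As each $\lambda$ is an affine function, $F$ is linear in $m$.  It is
convex in $\alpha$, and continuous.  Given $\alpha$, take $\beta$
satisfying the first inequality in \eqref{either}, take a tangent
$\lambda$ which attains $\Psi$ at $b(\alpha,\beta)$, and spend the whole
budget \eqref{budget} on $\beta_\lambda=\beta$.  This gives
$F(m,\alpha)\geq\delta\ell$.  By the minimax theorem~\cite{Sion}, a single
$m\in\mathcal M$ satisfies $F(m,\alpha)\geq\delta\ell$ for all $\alpha$.

For this $m$ and each row $i$ put
$y_i=\sum_\lambda x_\lambda\,\lambda(b(i,\beta_\lambda))$, and let
$Z=\sum_i2^{-y_i}$.  The distribution $\alpha_i=2^{-y_i}/Z$ has
$F(m,\alpha)=-\lg Z$, so $Z\leq N^{-\delta}$.

Draw $\lceil x_\lambda\rceil$ columns from each $\beta_\lambda$.  By
\eqref{budget} there are $O(\ell)$ of them.  Complete the sequence to
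length $t$ with uniform columns, making all choices independently.  Since
$\lambda\leq\Phi$, row $i$ is red in all these columns with probability at
most $2^{-y_i}$.  The sequence is therefore blocking with probability at
least $1-N^{-\delta}$.  If $\theta$ is the proportion of blocking
sequences, the entropy of our random sequence is thus at most
$1+t\ell+(1-N^{-\delta})\lg\theta$.  By \eqref{budget} it is at least
$t\ell-K-|\mathcal L|\ell$.  Hence
\[
 \lg\frac1\theta\leq\frac{K+|\mathcal L|\ell+1}{1-N^{-\delta}}
 \leq\Bigl(\frac14+\eta\Bigr)\ell^2,
\]
as required. \cbdo

\begin{lem}\label{quasi}
Fix $0<\eta<1/2$, let $\varepsilon$ be sufficiently small, and put
$L=\lg(1/\varepsilon)$.  For every $n\geq2^{2L^2}$ there is an $n$-vertex
graph of maximum degree at most $\varepsilon n$, with at most
$2^{(1/4+\eta)L^2}n$ edges, which does not pack with itself.
\end{lem}

\prf
Apply Lemma~\ref{matrix} with $\eta/2$ and
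$N=\lceil L^3/\varepsilon\rceil$.  Then $\ell=(1+o(1))L$ and
$t/N\leq\varepsilon/2$.  Choose
$\lceil N^22^{(1/4+\eta/2)\ell^2}\rceil$ independent uniform sequences in
$[N]^t$.  For a given colouring, the probability that none of them is
blocking, either as columns or as rows, is at most $e^{-N^2}$.  There are
$2^{N^2}$ colourings.  So there is a family $C$ of at most
$2^{(1/4+\eta)L^2}$ subsets of $[N]$, each of size at most $t$, which
contains a blocking set of columns or of rows for every colouring.

Take the members of $C$ and $n-|C|$ further points as vertices.  Give each
vertex $v$ a label $a(v)\in[N]$, so that $a(T)\notin T$ for $T\in C$ and
the labels of the other vertices are distributed as evenly as possible.
Join each $T\in C$ to all $v$ with $a(v)\in T$.  The graph has at most
$|C|n$ edges, and its maximum degree is at most
$t\lceil n/N\rceil+|C|\leq\varepsilon n$.

Suppose that $\sigma$ packs this graph with itself.  Colour the entry
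$(i,j)$ red if some $T\in C$ has $a(\sigma(T))=i$ and $j\in T$, and blue
otherwise.  No $T\in C$ is a blocking set of columns, since row
$a(\sigma(T))$ is red on $T$.  Now let $T'\in C$, and put
$v=\sigma^{-1}(T')$ and $j=a(v)$.  If $(i,j)$ were red for some
$i\in T'$, with witness $T$, then $Tv$ and its image $\sigma(T)T'$ would
both be edges.  So column $j$ is blue on $T'$, and $T'$ is not a blocking
set of rows.  This contradicts the choice of $C$. \cbdo

\section{Proofs of Theorems~\ref{main}--\ref{near}}

\subsection{Large maximum degree}

We prove Theorem~\ref{main}.  Put $L=\lg(1/\varepsilon)$ and
$\Lambda=\lg\log n$, so that
\[
 \lg M=\min\{L^2/4,\ L+\Lambda\}.
\]
Fix $0<\eta<1/10$ and let $\varepsilon$ be sufficiently small.  Then $L$,
$M$ and $n\geq\varepsilon^{-3}$ are large.  It suffices to prove the
bounds with $5\eta$ in place of $\eta$.

Lemma~\ref{random}, with $\Delta_i=\varepsilon n$ and
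$d_i=200\varepsilon^{-1}\log n$, gives
\begin{equation}\label{upper}
 g(n,\varepsilon n)\leq100\varepsilon^{-1}n\log n.
\end{equation}
This is the required upper bound unless $L^2/4<L+\Lambda$.  In that case
$2^{2L^2}\leq(\log n)^{16}\leq n$, and Lemma~\ref{quasi} applies.

For the lower bound we distinguish three ranges.

If $L\geq\Lambda/\eta$, then $\lg M\leq(1+\eta)L$, and it is enough to
note that $g(n,\varepsilon n)>n/(100\varepsilon)$ by Lemma~\ref{list}.

If $\eta\Lambda\leq L<\Lambda/\eta$, put
\[
 r=\lceil\varepsilon^{\eta-1}\rceil,\qquad t=\lceil\eta L\rceil,\qquad
 d=\varepsilon^{4\eta-1}\log n.
\]
Then $(2r\varepsilon)^t\leq2^{-\eta^2L^2/2}$, $rd=2^{O(L/\eta)}$, and
$q=20t2^t/r\leq\varepsilon^{1-3\eta}$.

If $L<\eta\Lambda$, put
\[
 r=\lceil\varepsilon^{-1/2}\rceil,\qquad
 t=\lfloor(1-\eta)L/2\rfloor,\qquad
 d=\min\{2^{(1-2\eta)L^2/4},\ \log n\}.
\]
Then $r(2r\varepsilon)^t\leq2^{-(1-\eta)L^2/4+O(L)}$ and
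$q\leq10L\varepsilon^{\eta/2}$.

In each of the last two ranges \eqref{conditions} holds,
$r,d\leq(\log n)^{1+1/\eta}$, and $d\geq M^{1-4\eta}$.
Proposition~\ref{large} gives
$g(n,\varepsilon n)>dn/2\geq M^{1-5\eta}n$. \cbdo

\subsection{The polynomial range}

We first prove Theorem~\ref{two}.  Take $\delta$ and $c$ from
Proposition~\ref{small}, and assume by symmetry that
$\Delta_2d_1\leq cn\log n$.  Let $C_i$ be the set of vertices of $G_i$ of
degree greater than $n^{1-2\delta}/d_{3-i}$.  Then
$|C_i|\leq d_1d_2n^{2\delta}\leq n^{1-2\delta}$.  The graph $G_i$ is
$k_i$-degenerate, and
$2k_ie(G_{3-i})\leq k_id_{3-i}n\leq(1-\gamma)n^2$.  Finally, either
$k_2=\Delta_2$, or $k_2=\sqrt{nd_2}$.  In the latter case $d_1^2d_2\leq n$
and so $|C_2|d_1\leq n^{1+2\delta}$.  Proposition~\ref{small} gives a
packing.

Conversely, suppose that $k_1d_2\geq(1+\gamma)n$, and put
$t=\lfloor k_1\rfloor$.  Let $G_1$ be $K_t$ together with isolated
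vertices, and let $G_2$ consist of $t-1$ disjoint cliques of nearly equal
orders.  These graphs do not pack.  The first has the required parameters.
So does the second, since $n/d_2\geq n^\gamma$ implies
$\Delta(G_2)\leq n/(t-1)\leq d_2$ for large $n$.  The second condition is
symmetric, and the third is covered by Lemma~\ref{random}. \cbdo

\medskip
To deduce Theorem~\ref{poly}, take $\Delta_1=\Delta_2=\Delta$ and
$d_1=d_2=d$.  For the first part put $d_0=\max\{n/\Delta,n^{1/3}\}$ and
fix a small $\eta>0$.  The product $d\min\{\Delta,\sqrt{nd}\}$ is at most
$(1-\eta)n$ for $d=(1-\eta)d_0$, and at least $(1+\eta)n$ for
$d=(1+\eta)d_0$.  Also $\Delta d_0=o(n\log n)$.  Theorem~\ref{two}, with
$\eta$ in place of $\gamma$, shows that $g(n,\Delta)$ lies between
$(1-\eta)nd_0/2$ and $(1+\eta)nd_0/2$.

For the lower bound in the second part take
$d=\min\{n^{1/3}/2,\ cn\log n/\Delta\}$, assuming as we may that
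$\gamma\leq1/3$.  The upper bound follows from \eqref{upper} and from the
first part, because $g(n,\Delta)$ is nonincreasing in $\Delta$. \cbdo

\subsection{Near-packings}

Put $\kappa=3\cdot2^{-5/3}$.  Theorem~\ref{near} rests on the following
statement.

\begin{pro}\label{cliques}
Fix an integer $r\geq1$ and $0<\eta<1/4$, and let $n$ be large.  Every
$n$-vertex graph $G$ with $e(G)\leq(1-\eta)\kappa r^{2/3}n^{4/3}$ has a
relabelling whose common edges with $G$ form a bipartite graph if $r=1$,
and a $K_{r+1}$-free graph if $r\geq2$.
\end{pro}

\prf
Put $d=2rn^{1/3}$ and $\Delta=n^{2/3}\sqrt{\log n}$.  Let $Z$ be the set
of vertices of degree greater than $\Delta$, so that $|Z|=o(n^{2/3})$.  At
least $n/2$ vertices have degree at most $2d$.  Greedily choose among them
an independent set $B$ with $|B|=|Z|$.  Let $G'=G-Z-B$; it has order
$n'=n-o(n)$ and average degree at most $d$.  Let $X$ be the set of
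vertices of $G'$ with a neighbour in $B$, and let $E_0$ be the set of
edges of $G'$ whose ends have a common neighbour in $B$.  Then
\[
 |X|\leq2d|Z|=o(n),\qquad |E_0|\leq2d^2|Z|=o(n^{4/3}).
\]

Put $\delta=\eta/100$, and let $C$ be the set of vertices of degree
greater than $(n')^{1-2\delta}/d$ in $G'$.  Then
$|C|=O(n^{2/3+2\delta})$.  Write $a=e(G'[C])$, $b=e(G'-C)$ and
$\xi=\sqrt{|E_0|}$.  Order $C$ by listing first the at most $2\xi$
vertices which meet more than $\xi$ edges of $E_0$, and then the others in
a degeneracy order.  Every vertex has at most $\sqrt{2a}+2\xi$ earlier
neighbours, and is joined to at most $2\xi$ of them by edges of $E_0$.
Colour $C$ in this order with $r$ colours, always using a colour which is
least frequent among the earlier neighbours.

Let $A$ be the set of edges of $G'[C]$ which have ends of different
colours and are not in $E_0$, and put $G''=G'-A$.  Then $G''[C]$ is
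$k$-degenerate for $k=\sqrt{2a}/r+4\xi$.  Since
$b\sqrt a\leq2((a+b)/3)^{3/2}$,
\[
 2kb\leq\frac{2^{5/2}}r\Bigl(\frac{e(G)}3\Bigr)^{3/2}+o(n^2)
 \leq\bigl((1-\eta)^{3/2}+o(1)\bigr)n^2\leq(1-\eta)(n')^2.
\]
Also $\Delta d=o(n\log n)$ and $|C|d=O(n^{1+2\delta})$.  Apply
Proposition~\ref{small}, with $\gamma=\eta$, to two copies of $G''$ with
core $C$.  We obtain a packing $\sigma$ of $G''$ with itself such that
\begin{equation}\label{apart}
 (C\cup X)\cap\sigma^{-1}(C\cup X)=\emptyset.
\end{equation}
Extend $\sigma$ to $V(G)$ by interchanging $Z$ and $B$.  Let $\Gamma$
consist of the edges of $G$ whose images are edges of $G$.  It is
isomorphic to the graph of common edges.

An edge of $\Gamma$ inside $V(G')$ belongs to $A$ or to $\sigma^{-1}(A)$.
By \eqref{apart} these two edge sets are vertex-disjoint, so
$\Gamma[V(G')]$ is $r$-colourable.  The sets $B$ and $Z$ are independent
in $\Gamma$.  Their $\Gamma$-neighbours in $V(G')$ lie in the disjoint
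sets $X$ and $\sigma^{-1}(X)$, respectively.  If $r=1$, then
$A=\emptyset$, and $Z\cup X$ and its complement form a bipartition of
$\Gamma$.

For $r\geq2$ it suffices to show that no triangle of $\Gamma$ meets
$B\cup Z$.  By the last paragraph, such a triangle consists of one vertex
of $B\cup Z$ and an edge $e$ inside $V(G')$.  If the vertex is in $B$,
then $e\in E_0$.  Hence $e\notin A$, and $\sigma(e)\notin A$ by
\eqref{apart}, as $e\subseteq X$.  If the vertex is in $Z$, then
$\sigma(e)\in E_0$, and the same argument applies with $e$ and $\sigma(e)$
exchanged.  Both cases contradict $e\in A\cup\sigma^{-1}(A)$. \cbdo

\medskip
We now prove Theorem~\ref{near}.  Given $r$, put
$t=\lceil(n^2/(2r^2))^{1/3}\rceil$.  Let $G$ consist of a clique of order
$r(t+1)+1$ and $t$ disjoint cliques of nearly equal orders on the
remaining vertices.  Every permutation sends some $r+1$ vertices of the
first clique into one component of $G$, and so creates a common $K_{r+1}$.
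Moreover,
\[
 e(G)=(1+o(1))\Bigl(\frac{r^2t^2}2+\frac{n^2}{2t}\Bigr)
 =(\kappa r^{2/3}+o(1))n^{4/3}.
\]
Together with Proposition~\ref{cliques}, this proves the formula for
$K_{r+1}$-free graphs.  A monotone family $\mathcal F$ omits some complete
graph, so the same example gives $\mu(n,\mathcal F)=O(n^{4/3})$.  If
$\mathcal F$ contains all bipartite graphs, the case $r=1$ of
Proposition~\ref{cliques} gives the matching lower bound.

Otherwise $\mathcal F$ omits $K_{h,h}$ for some $h$.  Let $G$ have $2h$
universal vertices and no other edges.  For any relabelling, choose $h$
universal vertices of $G$ and $h$ other vertices which are universal in
the relabelled copy.  They span a common $K_{h,h}$, so
$\mu(n,\mathcal F)<2hn$.  Finally, $\mu(n,\mathcal F)\geq n-2$ because
graphs with at most $n-2$ edges pack with themselves~\cite{BE,BS,SS}.
\cbdo

\end{document}
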